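# Inverse scattering, global solutions and wave breaking for deformed (2+1)-dimensional integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Jia and Lou lifted the Kadomtsev–Petviashvili (KP) and Nizhnik–Novikov–Veselov (NNV) equations to higher dimensions, and obtained Lax pairs and travelling waves for the lifted systems. We solve the Cauchy problem for their (3+1)-dimensional KP system, in the case of a real heat operator, for smooth compactly supported data of any size. The solution is unique and is given by inverse scattering. It persists exactly until an explicit Jacobian vanishes, and then it breaks with bounded amplitude. All folds lie in a compact part of space-time. Waves of any amplitude are global if they vary slowly enough in the added variable, with a sharp threshold, while some waves of arbitrarily small amplitude break. For the (2+1)-dimensional KdV–Harry Dym equation, in contrast, one bound state rules out global existence. We also construct $N$-soliton solutions, smooth for all time, of the (4+1)-dimensional NNV system and of the isotropic Harry Dym system.

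**PACS:** 02.30.Ik, 02.30.Jr, 05.45.Yv

## 1. Introduction

The main use of a Lax pair is to solve an initial value problem. The inverse scattering transform (IST) does this for the KdV equation [1] and for the KP equation [2]. For a proposed integrable system in three space dimensions, it is natural to ask for the same.

Lou, Hao and Jia [3] used conservation laws to deform (1+1)-dimensional integrable equations into higher-dimensional ones. Casati and Zhang [4] proved that this procedure preserves Lax pairs and commuting flows. Wang, Jia and Lou [5] extended it to (2+1)-dimensional equations. They obtained a (3+1)-dimensional KP system, a (4+1)-dimensional NNV system and an isotropic Harry Dym (HD) system.

These works do not solve the Cauchy problem for the deformed systems. The solutions given in [5] are travelling waves, and multi-solitons are listed there as an open problem. The discussion in [4] notes that the usual solution methods do not fully carry over. To our knowledge, no global existence or breakdown theorem is available for these systems in their full set of variables.

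In this work we strengthen the Lax integrability of [5] to solvability by the IST. Our main result, Theorem 1, gives existence, uniqueness, the exact lifespan and the type of singularity for the (3+1)-dimensional KP system with large data. Corollary 1 gives the threshold for global existence. Theorem 2 shows that the KdV–HD equation of [3] behaves differently. Theorem 3 treats the NNV and isotropic HD systems.

Our starting point is that a deformed solution is an ordered family of solutions of the parent equation. This is an application of the Frobenius theorem, and the change of coordinates is already suggested in [4]. The difficulty is that the parent flow need not preserve the order. One must therefore control the derivative across the family, pointwise and uniformly in time.

For this we use the classical $\bar\partial$ transform for KP. It was introduced in [2] and justified for small data in [6, 7]. For large real data, the inverse problem was treated by Grinevich and Novikov [8] using Vekua's theory [9], and the direct problem by Grinevich [10]. We claim no novelty for this transform, but we prove the estimates that we need from it. A different mechanism of wave breaking, for dispersionless KP equations, was studied by Manakov and Santini [11].

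## 2. General deformation scheme for higher dimensional systems

### 2.1 Review of the algorithm

Let $F(u,\partial_x^\alpha u)=0$ be a system in the variables $x\in\mathbb R^n$. The algorithm of [5] adds variables $y\in\mathbb R^m$ and fields $J_{ij}(x,y)$, and imposes

$$
F(u,\hat X^\alpha u)=0,\qquad [\hat X_i,\hat X_l]=0,\qquad \hat X_i=\partial_{x_i}+\sum_{j=1}^mJ_{ij}\partial_{y_j}. \tag{1}
$$

### 2.2 General local solution

**Proposition 1.** *Let $U(x,s)$, $s\in\mathbb R^m$, be a smooth family of solutions of $F=0$. Let $\Lambda(x,s)=(x,\phi(x,s))$ be a diffeomorphism onto an open set. Then $u\circ\Lambda=U$ and $J_{ij}\circ\Lambda=\partial_{x_i}\phi_j$ define a solution of (1). Every smooth solution of (1) is locally of this form.*

*Proof.* The chain rule gives $(\hat X_if)\circ\Lambda=\partial_{x_i}(f\circ\Lambda)$, which proves the first claim. Conversely, the flows of the commuting fields $\hat X_i$ produce a local solution of $\partial_{x_i}\phi_j=J_{ij}(x,\phi)$ with $\phi(x^0,s)=s$. The resulting $\Lambda$ is a local diffeomorphism, and $u\circ\Lambda$ solves $F=0$ by the same identity. ∎

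We call the graphs $y=\phi(x,s)$, with $s$ fixed, the *leaves* of the solution.

## 3. Deformations of the KP equation

### 3.1 The Cauchy problem for the (3+1)-dimensional KP system

Put $\hat X=\partial_x+u\partial_z$, $\hat Y=\partial_y+v\partial_z$ and $\hat T=\partial_t+r\partial_z$. The system of [5, Section 3.2], with $\gamma=1$, is

$$
\hat Tu+\hat X^3u+6u\hat Xu+3\hat Yv=0,\qquad \hat Xv=\hat Yu,\qquad \hat Tu=\hat Xr,\qquad \hat Tv=\hat Yr. \tag{2}
$$

This sign gives a real heat operator and is usually called KP-II, although [5] uses the opposite label. On the leaves $z=\phi(x,y,t,s)$ we have $(u,v,r)=(\phi_x,\phi_y,\phi_t)$ and

$$
\phi_{xt}+\phi_{xxxx}+6\phi_x\phi_{xx}+3\phi_{yy}=0, \tag{3}
$$

$$
\partial_x\log\phi_s=u_z,\qquad \partial_t\log\phi_s=r_z. \tag{4}
$$

System (2) implies two constraints without time derivatives:

$$
\hat Xv=\hat Yu,\qquad \hat Xr+\hat X^3u+6u\hat Xu+3\hat Yv=0. \tag{5}
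$$

We call real data $u_0,v_0,r_0\in C_c^\infty(\mathbb R^3)$ *admissible* if they satisfy (5).

**Lemma 1.** *Admissible data correspond bijectively to real functions $\varphi_0(x,y,s)\in C_c^\infty(\mathbb R^3)$ with $1+\partial_s\varphi_0>0$ and $\int\varphi_0\,dx=0$. The correspondence is*

$$
z=s+\varphi_0,\quad u_0=\varphi_{0x},\quad v_0=\varphi_{0y},\quad r_0=-\varphi_{0xxx}-3\varphi_{0x}^2-3\int_{-\infty}^x\varphi_{0yy}\,dx'. \tag{6}
$$

*Proof.* The fields $\hat X,\hat Y$ commute and are complete, so their leaves are graphs over $\mathbb R^2$ which foliate $\mathbb R^3$. Each graph is constant outside a fixed disc. Labelling it by this constant $s$ gives $\varphi_0\in C_c^\infty$ with $1+\partial_s\varphi_0>0$.

Integrating the second constraint in $x$ gives the formula for $r_0$, together with $\partial_y^2\int\varphi_0\,dx=0$. Compact support then forces $\int\varphi_0\,dx=0$. The converse follows by substitution. ∎

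A solution of (2) on a time interval $I$ is called *regular* if, for each compact interval $I'\subset I$:

- $u,v,r,u_t,v_t$ and all their $(x,y,z)$-derivatives are continuous and bounded on $\mathbb R^3\times I'$;
- $u,v,\hat Xu\in L^4(\mathbb R^3\times I')$;
- $r\to0$ as $x\to+\infty$, uniformly in $z$.

The last condition removes the freedom of adding a function of $(t,s)$ to $\phi$.

For $k=a+ib\in\mathbb C$, write $\langle k\rangle=(1+|k|^2)^{1/2}$ and

$$
\zeta=(\xi,\eta)=(-2b,-4ab),\qquad \omega=8b(3a^2-b^2),\qquad \theta=\xi x+\eta y+\omega t.
$$

Equation (10) below assigns scattering data $S(k,s)$ to $\varphi_0$. We then solve

$$
\partial_{\bar k}\mu=Se^{i\theta}\bar\mu,\qquad \mu\to1\ \ (k\to\infty), \tag{7}
$$

and set

$$
\varphi(x,y,t,s)=-\frac2\pi\int_{\mathbb C}Se^{i\theta}\bar\mu\,d^2k. \tag{8}
$$

**Theorem 1.** *For any admissible data, (8) defines a real function on $\mathbb R^4$. Let $K=\{1+\varphi_s\le0\}$. Let $(t_-,t_+)$ be the largest open interval around $0$ that avoids the projection of $K$ to the $t$-axis.*

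*(i) The formulas*

$$
z=s+\varphi,\qquad (u,v,r)=(\varphi_x,\varphi_y,\varphi_t) \tag{9}
$$

*define a regular solution of (2) on $(t_-,t_+)$ with the given data. Every regular solution with these data is a restriction of it.*

*(ii) The fields $u,v,r$ are bounded uniformly in time. If $t_+$ is finite, then $\sup u_z\to+\infty$ and $\inf u_z\to-\infty$ as $t\uparrow t_+$. The same holds at $t_-$.*

*(iii) The set $K$ is compact. Hence (9) defines a regular solution for all sufficiently large $|t|$, even after breaking. This solution tends to zero uniformly as $|t|\to\infty$.*

Sections 3.2 and 3.3 apply to any real $\varphi_0\in C_c^\infty(\mathbb R^3)$ with $\int\varphi_0\,dx=0$. The theorem is proved in Section 3.4.

### 3.2 The direct problem

Let $B\subset\mathbb R^2$ be any open disc containing the supports of all $\varphi_0(\cdot,s)$, and put $U=\varphi_{0x}$. The operator $L_k=\partial_y-\partial_x^2-2k\partial_x$ has the fundamental solution

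$$
g_k(x,y)=\frac{\operatorname{sgn}y}{2\pi}\int_{y\sigma(\sigma+2b)>0}e^{i\sigma(x+2ay)-y\sigma(\sigma+2b)}\,d\sigma .
$$

Let $G_k$ be convolution with $g_k$ on $L^2(B)$. Define $\mu$ and $S$ by

$$
\mu=1+G_kU\mu,\qquad S(k,s)=\frac{\operatorname{sgn}b}{2\pi i}\int e^{-i(\xi x+\eta y)}U\mu\,dx\,dy. \tag{10}
$$

**Lemma 2.** *The integral equation in (10) is uniquely solvable for all $k,s$. Its solution satisfies (7) at $t=0$, and $\mu=1-\varphi_0/(2k)+O(|k|^{-3/2})$. Moreover, $S$ is smooth in $s$, $S(\bar k,s)=\overline{S(k,s)}$, and*

$$
|\partial_s^jS|\le C_{j,N}\langle k\rangle^{-3/2}\langle\zeta\rangle^{-N}\qquad\text{for all }j,N\ge0. \tag{11}
$$

The absence of singularities in the direct problem is due to Grinevich [10]. We give a different, short proof for compact support. It uses a determinant identity of a type familiar from Davey–Stewartson theory [12].

*Proof. Step 1: the size of $G_k$.* If $d$ is the distance from $\sigma$ to $\{0,-2b\}$, then $|\sigma(\sigma+2b)|\ge d\max(d,|b|)$. Hence $|g_k|\le C\min(|y|^{-1/2},|by|^{-1})$. The real amplitude in the integral has total variation at most $4$, so also $|g_k|\le C|x+2ay|^{-1}$. Together these give

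$$
|g_k|\le C|y|^{-1/4}\big(|x+2ay|+|by|\big)^{-1/2}.
$$

Integration over a bounded set yields $\|g_k\|_{L^1(B-B)}\le C\langle k\rangle^{-1/2}$. Convolution commutes with derivatives, so $G_kU$ is compact on each Sobolev space $H^j(B)$, with norm at most $C_j\langle k\rangle^{-1/2}$.

*Step 2: invertibility.* Put $e_k=e^{kx+k^2y}$ and $\Gamma_k=e_kG_ke_k^{-1}$. Write $(f\otimes g)h=f\int_Bgh$. The substitution $l=k+i\sigma$ gives

$$
\Gamma_k=\Gamma_0-W_k,\qquad W_k=\frac{\operatorname{sgn}b}{2\pi i}\int_{\bar k}^{k}e_l\otimes e_l^{-1}\,dl. \tag{12}
$$

Here $\Gamma_0$ is convolution with the forward heat kernel. The operator $\Gamma_k=\Gamma_{\bar k}$ is real. The operator $W_k$ is trace class, locally Lipschitz in $k$, and zero for real $k$. For $b\ne0$,

$$
\partial_k\Gamma_k=-\frac{\operatorname{sgn}b}{2\pi i}\,e_k\otimes e_k^{-1},\qquad
\partial_{\bar k}\Gamma_k=\frac{\operatorname{sgn}b}{2\pi i}\,e_{\bar k}\otimes e_{\bar k}^{-1}. \tag{13}
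$$

Since $\Gamma_0U$ is a Volterra operator in $y$, the determinant

$$
D_\epsilon(k)=\det\big(1+(1-\epsilon\Gamma_0U)^{-1}\epsilon W_kU\big),\qquad 0\le\epsilon\le1,
$$

is well defined. It is real and continuous in $(\epsilon,k)$. It vanishes exactly when $1-\epsilon\Gamma_kU$ is not invertible.

Suppose $b>0$ and $D_\epsilon>0$. The operator $R=\epsilon U(1-\epsilon\Gamma_kU)^{-1}$ is real, and $\partial_{\bar k}R=R(\partial_{\bar k}\Gamma_k)R$. Thus (13) gives

$$
\partial_k\log D_\epsilon=\frac1{2\pi i}\int e_k^{-1}Re_k,\qquad
\partial_{\bar k}\partial_k\log D_\epsilon=-\frac1{4\pi^2}\Big|\int e_{\bar k}^{-1}Re_k\Big|^2\le0 .
$$

So $\log D_\epsilon$ is superharmonic there.

By Step 1 there is a $\rho$ such that $D_\epsilon(k)\ne0$ for $|k|\ge\rho$ and all $\epsilon\in[0,1]$. Also $D_0=1$, and $D_\epsilon=1$ on the real axis. Hence $D_\epsilon\ge c>0$ on the boundary of the upper half-disc of radius $\rho$, uniformly in $\epsilon$.

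Consider the set of $\epsilon$ for which $D_\epsilon>0$ on the closed half-disc. It is open and contains $0$. It is also closed, because the minimum principle gives $D_\epsilon\ge c$ for every such $\epsilon$. Therefore it contains $1$, and $1-G_kU$ is invertible for all $k$.

By the Fredholm alternative, continuity and Step 1, $(1-G_kU)^{-1}$ is bounded on each $H^j(B)$, uniformly in $(k,s)$. The resolvent identity gives the same for its $s$-derivatives.

*Step 3: the $\bar\partial$ equation.* The function $\psi=e_k\mu=(1-\Gamma_kU)^{-1}e_k$ is locally Lipschitz in $k$, and $\psi(\bar k)=\overline{\psi(k)}$. This gives the symmetry of $S$. By (13),

$$
\partial_{\bar k}\psi=S(1-\Gamma_kU)^{-1}e_{\bar k}=S\bar\psi .
$$

This is the differential equation in (7) at $t=0$.

*Step 4: large $k$.* From $G_kL_k\varphi_0=\varphi_0$ we obtain

$$
\mu=1-\frac{\varphi_0}{2k}+\frac{\nu}{2k},\qquad
\nu=(1-G_kU)^{-1}G_k(\varphi_{0y}-\varphi_{0xx}-U\varphi_0).
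$$

Here $\nu$ and its $s$-derivatives are $O(|k|^{-1/2})$ in every $H^j(B)$. It follows that

$$
U\mu=U-\frac{(\varphi_0^2)_x}{4k}+\frac{U\nu}{2k}.
$$

Since $\int\varphi_0\,dx=0$, the function $U$ is the second $x$-derivative of a function in $C_c^\infty$. The Fourier transforms of the three terms are therefore bounded by $C\langle\zeta\rangle^{-N}$ times $\xi^2$, $|\xi|/|k|$ and $|k|^{-3/2}$, respectively. Now $|\xi|\langle k\rangle\le C\langle\zeta\rangle^2$, which proves (11) for $|k|\ge1$. For $|k|\le1$, (11) follows from Step 2. ∎

### 3.3 The inverse problem

Let $\mathcal E=L^1(\mathbb C)\cap L^3(\mathbb C)$, and let $C_0$ be the space of continuous functions vanishing at infinity. The Cauchy transform

$$
\mathcal Cf(k)=\frac1\pi\int\frac{f(l)}{k-l}\,d^2l
$$

maps $\mathcal E$ to $C_0$, with norm $c_0$. For fixed $f_0\in\mathcal E$, the set $\{\mathcal Cf:|f|\le|f_0|\}$ is equicontinuous and vanishes uniformly at infinity. It is therefore precompact in $C_0$.

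**Lemma 3** (cf. [8, 9]). *For $A,f\in\mathcal E$, the equation $\partial_{\bar k}\nu=A\bar\nu+f$ has a unique solution $\nu\in C_0$, and*

$$
\|\nu\|_\infty\le c_0e^{2c_0\|A\|_{\mathcal E}}\|f\|_{\mathcal E}.
$$

*Proof.* Given a solution, put $h=\mathcal C(A\bar\nu/\nu)$, taking the quotient to be zero where $\nu=0$. Then $\partial_{\bar k}(e^{-h}\nu)=e^{-h}f$, so $\nu=e^h\mathcal C(e^{-h}f)$. This proves the bound and uniqueness. Existence follows from the Fredholm alternative for the compact real-linear map $\nu\mapsto\mathcal C(A\bar\nu)$. ∎

Consequently the solution of $\mu=1+\mathcal C(A\bar\mu)$ depends smoothly on $A\in\mathcal E$, in the supremum norm. Each of its derivatives with respect to $A$ is bounded on bounded sets.

**Proposition 2.** *The function (8) is real, solves (3), equals $\varphi_0$ at $t=0$, and vanishes for large $|s|$. Moreover:*

*(a) all derivatives $\partial_t^i\partial_{x,y,s}^\alpha\varphi$ with $i\le1$ are continuous and bounded on $\mathbb R^4$;*

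*(b) $\varphi$ and its first derivatives tend to zero at infinity in $\mathbb R^4$;*

*(c) $\sup_t\|\partial_{x,y,s}^\alpha\varphi(t)\|_{L^4(\mathbb R^3)}<\infty$ for every $\alpha$.*

*Proof. Regularity and initial value.* Put $A=Se^{i\theta}$. We have $|\omega|\le C\langle k\rangle\langle\zeta\rangle^2$. By (11), each derivative $\partial_t^i\partial_{x,y,s}^\alpha A$ with $i\le1$ is bounded by a constant times

$$
f_0=\langle k\rangle^{-1/2}\langle\zeta\rangle^{-2}.
$$

Since $|\zeta|\ge2|b|\langle a\rangle$, we have $\int f_0\,db\le C\langle a\rangle^{-3/2}$. Hence $f_0\in\mathcal E$. Lemma 3 and dominated convergence now give (a).

The symmetry $A(\bar k)=\overline{A(k)}$ and uniqueness give $\mu(\bar k)=\overline{\mu(k)}$, so $\varphi$ is real. For large $|s|$ we have $S=0$, and so $\varphi=0$.

At $t=0$, the solution of (7) is the function of Lemma 2. Stokes' formula gives

$$
\frac1\pi\int A\bar\mu\,d^2k=\lim_{\rho\to\infty}\frac1{2\pi i}\oint_{|k|=\rho}(\mu-1)\,dk=-\frac{\varphi_0}2 .
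$$

Since $B$ can be arbitrarily large, $\varphi|_{t=0}=\varphi_0$ everywhere.

*The equation.* We use the dressing argument of [13]. First replace $S$ by its restriction to $|k|<\rho$. Near infinity we then have $\mu=1+\mu_1/k+\mu_2/k^2+\cdots$, with $\mu_1=-\varphi/2$.

Let $E=e^{kx+k^2y-4k^3t}$, $\psi=E\mu$, $U=\varphi_x$ and $V=\varphi_y$. Then $\partial_{\bar k}\psi=S\bar\psi$. The same equation holds for $M\psi$ and $N\psi$, where

$$
M=\partial_y-\partial_x^2-U,\qquad N=\partial_t+4\partial_x^3+6U\partial_x+3(U_x+V),
$$

because these operators are real and independent of $k$.

We have $E^{-1}M\psi=O(1/k)$, so $M\psi=0$ by Lemma 3. The coefficient of $1/k$ in this identity gives $2\mu_{2x}=\mu_{1y}-\mu_{1xx}-U\mu_1$. It follows that

$$
E^{-1}N\psi=k(12\mu_{1x}+6U)+(12\mu_{1xx}+12\mu_{2x}+6U\mu_1+3U_x+3V)+O(1/k)=O(1/k).
$$

Hence $N\psi=0$ as well. Since $[M,N]=U_t+U_{xxx}+6UU_x+3V_y$ and $\psi\ne0$ for large $k$, equation (3) follows.

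Now let $\rho\to\infty$. The majorant $f_0$ gives convergence of all the derivatives that occur in (3).

*Proof of (b).* For $f\in L^1$, we claim that $\int fe^{i\theta}d^2k\to0$ as $(x,y,t)\to\infty$. Along a subsequence, $\theta/|(x,y,t)|$ converges to a nonconstant polynomial in $(a,b)$. Its critical set is closed and has measure zero. Integration by parts proves the claim for test functions supported off that set, and these are dense in $L^1$. The convergence is uniform on precompact subsets of $L^1$.

By (8), $\varphi$ and each first derivative is a finite sum of integrals $\int f_1\bar f_2e^{i\theta}d^2k$. Here $f_1$ is one of $S,S_s,\xi S,\eta S,\omega S$ times a constant, and ranges over a compact subset of $L^1$ as $s$ varies. The factor $f_2$ is $\mu$ or a first derivative of $\mu$. Up to a constant, it is the Cauchy transform of a function bounded by $Cf_0$. It therefore ranges over a precompact set in the supremum norm. The claim now gives (b).

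*Proof of (c).* Write $\mu=1+\nu_0+\nu_1$ with $\nu_0=\mathcal CA$. Then $\partial_{\bar k}\nu_1=A\bar\nu_1+A\bar\nu_0$. Since $S\in L^1\cap L^\infty$, Lemma 3 and Hölder's inequality give

$$
|\varphi|\le C\Big|\int A\,d^2k\Big|+C\Big(\int|S|\,|\nu_0|^{7/2}d^2k\Big)^{2/7}. \tag{14}
$$

In $\int A\,d^2l$ and in $\nu_0(k)$, change the integration variable $l$ to $\zeta=\zeta(l)$. Then $l=\eta/(2\xi)-i\xi/2$ and $d^2l=d\xi\,d\eta/(4|\xi|)$. Both expressions become Fourier integrals in $(x,y)$. By (11), their densities are bounded respectively by

$$
\frac{C\langle\zeta\rangle^{-2}}{|\zeta|}\qquad\text{and}\qquad\frac{C\langle\zeta\rangle^{-2}}{|\eta-2a\xi|+|\xi(\xi+2b)|},
$$

where $k=a+ib$ is now fixed.

The first density lies in $L^{7/5}$. For the second, integrating the $7/5$ power in $\eta$ leaves at most $C\langle\xi\rangle^{-2}|\xi(\xi+2b)|^{-2/5}$. This is integrable in $\xi$, uniformly in $b$.

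The Hausdorff–Young inequality and (14) therefore bound $\varphi$ in $L^{7/2}(dx\,dy)$, uniformly in $(t,s)$. The support in $s$ is compact, so $\varphi(t)$ is bounded in $L^{7/2}(\mathbb R^3)$. Finally, (a) and the Gagliardo–Nirenberg inequality

$$
\|\nabla^j\varphi\|_4\le C\|\nabla^{8j}\varphi\|_\infty^{1/8}\|\varphi\|_{7/2}^{7/8}
$$

give (c). ∎

### 3.4 Proof of Theorem 1

*Existence and (iii).* By Proposition 2(b), $K$ is compact, and it does not meet $t=0$. On each compact time interval avoiding its projection, $1+\varphi_s$ has a positive lower bound. Thus $s\mapsto s+\varphi$ is a diffeomorphism of $\mathbb R$, and the chain rule shows that (9) solves (2). The solution is regular by (a)–(c).

At $t=0$, equations (3) and (6) show that $\varphi_t-r_0$ is independent of $x$ along each leaf. It decays in $x$, so it vanishes, and the data are attained. The uniform decay in (iii) is part of (b).

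*Uniqueness.* Take any regular solution with the same data on an interval $I\ni0$. Define $\phi$ by

$$
\phi_t=r(x,y,\phi,t),\qquad \phi|_{t=0}=s+\varphi_0 .
$$

The equation $\hat Tu=\hat Xr$ shows that $d=\phi_x-u(x,y,\phi,t)$ satisfies $d_t=r_zd$. Hence $\phi_x=u$. Similarly $\phi_y=v$, and so $\phi$ solves (3).

By (4), $\phi_s$ is bounded above and below by positive constants on each compact interval $I'\ni0$. Therefore $\phi_x,\phi_y,\phi_{xx}\in L^4(\mathbb R^2\times I')$ for almost every $s$. Fix such an $s$, and put

$$
w=\phi_x-\varphi_x,\qquad h=\phi_y-\varphi_y,\qquad q=\phi_x+\varphi_x .
$$

From (3) and $h_x=w_y$ we obtain

$$
(w^2)_t+\big[(w^2)_{xx}-3w_x^2+3qw^2-3h^2\big]_x+6(wh)_y=-3q_xw^2 .
$$

Let $\chi_\rho$ be a standard cutoff, equal to $1$ on the disc of radius $\rho\ge1$ and supported in the disc of radius $2\rho$. Let $\Omega_\rho$ be the annulus between them, and put $Q_\rho=\int\chi_\rho w^2$. Then

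$$
|Q_\rho'|\le CQ_\rho+\frac C\rho\int_{\Omega_\rho}(w^2+w_x^2+h^2)\le CQ_\rho+C\|(w,w_x,h)\|^2_{L^4(\Omega_\rho)} .
$$

The last term tends to zero in $L^1(I')$ as $\rho\to\infty$. Gronwall's inequality gives $w=0$, first for almost every $s$ and then for all $s$ by continuity.

Thus $\phi-s-\varphi$ is independent of $x$. Its time derivative tends to zero as $x\to+\infty$, and it vanishes at $t=0$. Hence $\phi=s+\varphi$. In particular $1+\varphi_s>0$ on $I$, so $I\subset(t_-,t_+)$. This proves (i).

*Breaking.* The uniform bound in (ii) follows from (a). If $t_+<\infty$, then $1+\varphi_s$ vanishes at some point $(x_*,y_*,t_+,s_*)$. By (b), there is an $L$ such that $1+\varphi_s\ge1/2$ at $(x_*\pm L,y_*,t,s_*)$ for all $t$. As $t\uparrow t_+$, $\log(1+\varphi_s)$ tends to $-\infty$ at $x_*$ and stays bounded at $x_*\pm L$. The mean value theorem and the first identity in (4) give both limits in (ii). The argument at $t_-$ is the same. ∎

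### 3.5 The threshold for global existence

**Corollary 1.** *Let $\varphi_0\in C_c^\infty(\mathbb R^3)$ be real and nonzero, with $\int\varphi_0\,dx=0$. Put*

$$
\lambda_0=\max_{\mathbb R^3}(-\partial_s\varphi_0),\qquad \lambda_*=\max_{\mathbb R^4}(-\varphi_s).
$$

*Then $0<\lambda_0\le\lambda_*<\infty$, and the following hold.*

*(i) The stretched function $\varphi_0(x,y,s/\lambda)$, $\lambda>0$, gives admissible data exactly when $\lambda>\lambda_0$. The solution is regular for all $t\in\mathbb R$ exactly when $\lambda>\lambda_*$. The amplitudes of the data do not depend on $\lambda$.*

*(ii) The solution generated by $\epsilon\varphi_0$ is global for all sufficiently small $\epsilon$.*

*(iii) There are admissible data with arbitrarily small $\sup(|u_0|+|v_0|+|r_0|)$ for which $t_+<\infty$.*

*Proof.* The maxima exist by Proposition 2(b). They are positive because $\varphi_0$ is nonzero with compact support. Stretching replaces $\varphi$ by $\varphi(x,y,t,s/\lambda)$, so (i) follows from Theorem 1.

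For (ii), the estimates of Lemma 2 and Proposition 2(a) apply unchanged with $\epsilon\in[-1,1]$ as a second parameter. Thus $|\partial_\epsilon\varphi_s|\le C$. Since $\varphi=0$ at $\epsilon=0$, we get $|\varphi_s|\le C|\epsilon|$ on $\mathbb R^4$.

For (iii), take $\varphi_0=\epsilon f(x)g(y)h(s)$ with $\epsilon>0$ and $f,g,h\in C_c^\infty$. Require $|f|,|g|,|h'|\le1$, $\int f=0$ and $h'(0)=1$. Near the origin, let $f=-1+x^2+x^3$ and $g=1$. Then $\lambda_0=\epsilon$. By (6), at the origin of $\mathbb R^4$,

$$
\varphi_s=-\epsilon,\qquad \varphi_{st}=-6\epsilon .
$$

So $-\varphi_s>\lambda_0$ at some positive time. For $\lambda$ slightly larger than $\lambda_0$, the data are admissible, have amplitude $O(\epsilon)$, and break. ∎

### 3.6 The (2+1)-dimensional KdV–HD equation

The $y$-independent reduction of (2) with $v=0$ is the KdV–HD equation of [3]:

$$
\hat Tu=\hat Xr,\qquad r=-\hat X^2u-3u^2. \tag{15}
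$$

For real $u_0\in C_c^\infty(\mathbb R^2)$, let $\phi_0(x,s)$ solve $\phi_{0x}=u_0(x,\phi_0)$, with $\phi_0=s$ for large positive $x$.

**Theorem 2.** *Suppose that $-\partial_x^2-\phi_{0x}(\cdot,s)$ has a negative eigenvalue for some $s$. Then (15) has no smooth solution on $t\ge0$ with datum $u_0$ whose derivatives of all orders $\ge0$ are $O(\langle x\rangle^{-N})$ for every $N$, uniformly in $z$ and locally uniformly in $t$. The hypothesis holds for every nonzero $u_0\ge0$, however small or slowly varying.*

*Proof.* We use the following result of Grunert and Teschl [14, Theorem 4.4]. Let $U$ be a rapidly decreasing real solution of $U_t+U_{xxx}+6UU_x=0$. Let $-\kappa_j^2$, with $\kappa_j>0$, be the eigenvalues of $-\partial_x^2-U$. If $c>0$ differs from all $4\kappa_j^2$, then

$$
\lim_{t\to\infty}\int_{ct}^\infty U\,dx=4\sum_{4\kappa_j^2>c}\kappa_j. \tag{16}
$$

Suppose that a global solution exists. As in Section 3.4, it has leaves $\phi$ with $\phi_s>0$. Each $U=\phi_x$ is a rapidly decreasing KdV solution. Since $r$ decays in $x$, we have $\phi=s-\int_x^\infty U\,dx'$.

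Let $\kappa(s)$ be the largest $\kappa_j$ on the leaf $s$, or zero if there is none. This function is continuous, compactly supported and not identically zero. Let $s_2$ be the leftmost point at which it attains its maximum $\kappa_*$. Choose $s_1\in(s_2-4\kappa_*,s_2)$, so that $\kappa(s_1)<\kappa_*$. Choose $c\in(4\kappa(s_1)^2,4\kappa_*^2)$ different from the soliton speeds of the leaf $s_2$. By (16),

$$
\lim_{t\to\infty}\phi(ct,t,s_2)\le s_2-4\kappa_*<s_1=\lim_{t\to\infty}\phi(ct,t,s_1).
$$

This contradicts $\phi_s>0$. The last assertion holds because a nonzero attractive potential on the line always has a bound state. ∎

## 4. Deformations of the NNV equation

### 4.1 The (4+1)-dimensional system and the isotropic HD system

Denote the two added variables by $\mathbf z=(z_1,z_2)$. In operator form, the system of [5, Section 4] is

$$
\hat Tu=\alpha\hat X(\hat X^2u-3uv)+\beta\hat Y(\hat Y^2u-3uw), \tag{17}
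$$

together with commutativity of the operators

$$
\hat X=\partial_x+v\partial_{z_1}+u\partial_{z_2},\qquad
\hat Y=\partial_y+u\partial_{z_1}+w\partial_{z_2},\qquad
\hat T=\partial_t+r_1\partial_{z_1}+r_2\partial_{z_2}.
$$

The isotropic HD system is its reduction to fields independent of $x$ and $y$.

The leaves of Proposition 1 satisfy $\phi_{1y}=u=\phi_{2x}$. They therefore have a local potential $\Phi(x,y,t,s)$. With $\nabla=(\partial_x,\partial_y)$, the general local solution is

$$
\mathbf z=\nabla\Phi,\qquad (v,u,w)=(\Phi_{xx},\Phi_{xy},\Phi_{yy}),\qquad (r_1,r_2)=\nabla\Phi_t. \tag{18}
$$

Here $\det\partial_s\nabla\Phi\neq0$, and $(v,u,w)$ solves the NNV equation for each $s$.

A family of translates $\Phi(x+s_1,y+s_2,t)$ gives fields independent of $x$ and $y$. Conversely, if an HD solution has $vw\ne u^2$, a single leaf is locally invertible and determines the solution. So, where $vw\ne u^2$, the isotropic HD system is the Legendre transform of the NNV equation. The corresponding reciprocal link for KP goes back to Rogers [15].

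### 4.2 Multi-soliton solutions

Let $0<k_1<\dots<k_N$ and $0<l_1<\dots<l_N$, and put $\mathbf k_j=(k_j,l_j)$. We use the known $N$-soliton solution of the NNV equation [16, 17], which is $\Phi=-2\log\tau$ with

$$
\tau=\sum_{I\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in I\\ i<j}}\frac{(k_i-k_j)(l_i-l_j)}{(k_i+k_j)(l_i+l_j)}\ \exp\sum_{j\in I}\theta_j, \tag{19}
$$

$$
\theta_j=k_jx+l_jy+(\alpha k_j^3+\beta l_j^3)t+\delta_j .
$$

**Theorem 3.** *(i) Let $\delta_j(s)$ be any smooth real functions on $\mathbb R^2$ such that*

$$
\Big(\sum_i|\mathbf k_i|\Big)\sum_j\sup|\nabla_s\delta_j|<2 .
$$

*Then (18), with $\Phi=s_1x+s_2y-2\log\tau$, defines a smooth bounded solution of the (4+1)-dimensional system on all of $\mathbb R^5$.*

*(ii) Let the $\delta_j$ be constant, and let the $\mathbf k_j$ span $\mathbb R^2$. Then (18), with $\Phi=-2\log\tau$, defines a smooth bounded solution of the isotropic HD system for all $t\in\mathbb R$. Its spatial domain is the interior of the fixed convex polygon $Z=-2\sum_j[0,1]\mathbf k_j$.*

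*Proof.* All terms in (19) are positive. Dividing them by $\tau$ gives a probability distribution on the subsets $I$. First and second derivatives of $\log\tau$ with respect to the $\theta_j$ are the means and covariances of the indicators of $j\in I$. These covariances have modulus at most $1/4$, so all the fields are bounded.

For (i), it follows that $|\partial_{\delta_j}\nabla(2\log\tau)|\le\frac12\sum_i|\mathbf k_i|$. Hence $s\mapsto2\nabla\log\tau$ is a contraction, uniformly in $(x,y,t)$. Therefore $s\mapsto s-2\nabla\log\tau$ is a diffeomorphism of $\mathbb R^2$, and Proposition 1 applies globally.

For (ii), we use the standard moment map argument [18]. The Hessian of $\log\tau$ is the covariance matrix of $\mathbf k_I=\sum_{j\in I}\mathbf k_j$, so it is positive definite. The gradient is a convex combination of all the $\mathbf k_I$ with positive weights. Hence $\nabla\Phi$ lies in the interior of $Z$.

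Conversely, if $\mathbf z$ is interior to $Z$, the function $2\log\tau+z_1x+z_2y$ is strictly convex and tends to $+\infty$ at infinity. It has exactly one critical point. So $\nabla\Phi$ is a diffeomorphism of $\mathbb R^2$ onto the interior of $Z$ for every $t$. ∎

## 5. Summary and discussions

The (3+1)-dimensional KP system of [5] with $\gamma=1$ is solvable by inverse scattering for all admissible data, with no restriction on their size. The function $\varphi$ is found from two linear problems, (10) and (7), and exists for all time. The classical solution exists exactly while $1+\varphi_s>0$.

The added dimension thus has a real effect on the dynamics. Every leaf stays smooth, but neighbouring leaves can collide. For the KP system, dispersion confines these collisions to a compact region of space-time, and stretching in $z$ prevents them. For the KdV–HD equation, solitons travelling at different speeds on different leaves force a breakdown.

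Several questions remain open. We have not treated the Cauchy problem for $\gamma=-1$ or for the deformed NNV system. For the latter, our results are the general local solution and the $N$-soliton families. We also do not know whether slowly varying KdV–HD data without bound states are always global, or whether (2) has a natural single-valued weak continuation through the folds.
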